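\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sphere}{\mathbb{S}^2}
\newcommand{\scri}{\mathcal{I}}
\newcommand{\hor}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\Pf}{P_{\mathrm{far}}}
\newcommand{\Pn}{P_{\mathrm{near}}}
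\newcommand{\wapp}{w_{\mathrm{app}}}
\newcommand{\rapid}{O(\tau^{-\infty})}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Smooth scattering solutions on extremal Reissner--Nordstr\"om
spacetimes via Kirchhoff's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Angelopoulos and Kadar showed that the linear wave equation on extremal
Reissner--Nordstr\"om, and a semilinear version of it, have solutions which
i) radiate a given, slowly decaying field to null infinity and ii) are smooth
across the event horizon. We give a short, self-contained proof of their theorem.
It has two parts: 1) an approximate solution is built from the advanced and
retarded Kirchhoff integrals of Minkowski space; 2) its error is removed using
the $T$-energy and one transport inequality. No elliptic, Morawetz or
$r^p$ estimates are needed. The proof also removes the arbitrarily small loss in
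the decay rate of the solution.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $g$ be the extremal Reissner--Nordstr\"om metric of mass $M$, with event
horizon $\hor$, future null infinity $\scri$ and stationary Killing field $T$.
This paper concerns the scattering problem
\begin{equation}\label{eq:scat}
\Box_g\phi=\mathcal N[\phi]:=\phi^3+g^{-1}(\dd\phi,\dd\phi),\qquad
r\phi|_\scri=\psi_\scri,\qquad \phi|_\hor=\phi_\hor,
\end{equation}
and its variant with data on a spacelike hypersurface $\B$ inside the black hole,
\begin{equation}\label{eq:scatB}
\Box_g\phi=\mathcal N[\phi],\qquad r\phi|_\scri=\psi_\scri,\qquad
(\phi,(r-M)T\phi)|_\B=(\phi_0,\phi_1).
\end{equation}
Our aim is a simpler proof of the main theorem of Angelopoulos and Kadar
\cite[Theorems 1.1 and 1.3]{AK}.

\begin{theorem}[Rough version, \cite{AK}]\label{thm:rough}
If $\psi_\scri$ is a symbol of order $1-q$ in time, with $q>3/2$, then there are
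many symbols $\phi_\hor$ of order $-q$ for which \eqref{eq:scat} has, at late
times, a solution that is smooth up to $\hor$. These solutions extend smoothly
to solutions of \eqref{eq:scatB}.
\end{theorem}

\paragraph{Overview:} Section~\ref{sec:motivation} recalls earlier work,
Section~\ref{sec:result} gives the precise statement, and
Section~\ref{sec:ideas} describes the argument and the origin of its ingredients.

\subsection{Motivation}\label{sec:motivation}

When waves are evolved backwards in time, the redshift at a subextremal horizon
becomes a blueshift. This is why the scattering construction of
Dafermos--Holzegel--Rodnianski \cite{DHR} starts from exponentially decaying
data, and why polynomially decaying data can produce infinite local energy at
$\hor$ \cite{DS}. At an extremal horizon the blueshift is only polynomial.
Angelopoulos--Aretakis--Gajic \cite{AAG} proved that linear waves with fast
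polynomially decaying data have a corresponding finite regularity, and that
superpolynomial decay gives smoothness. Theorem~\ref{thm:rough} says that slow
decay is also compatible with smoothness, once $\phi_\hor$ is matched to
$\psi_\scri$.

The proof in \cite{AK} is the only earlier one known to us. Ours differs from it
as follows.
\begin{itemize}
\item The ansatz of \cite{AK} requires inverting three model operators by $L^2$
methods: weighted elliptic estimates and duality for the first, a Morawetz
estimate for the second, and an initial boundary value problem with exterior and
interior energy estimates for the third. We need two model operators, and invert
both by the same explicit formula.
\item The correction step of \cite{AK} uses $r^p$-type currents, approximate
symmetries and elliptic estimates, and joins an interior to an exterior problem
by an expansion at $\hor$. We solve one problem, in which $\hor$ is not a
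boundary, using Lemmas~\ref{lem:energy} and \ref{lem:transport}.
\item The null form is estimated in \cite{AK}. We remove it by a change of unknown.
\end{itemize}
These shortcuts use the exact form of $g$ and $\mathcal N$. The multi-black hole
and polyhomogeneous extensions in \cite{AK} are not treated here.

\subsection{Main result}\label{sec:result}

Write $x=r-M$, and let $\tau$ be the hyperboloidal time function fixed in
Section~\ref{sec:spacetime}. We use coordinates $(\tau,x,\omega)$ with
$\omega\in\sphere\subset\R^3$, so that $T=\partial_\tau$. For $\tau_0>0$ and
$0\le\ft<2M^2$, set
\[
\M_\ft=\{\tau\ge\tau_0,\ x\tau\ge-\ft\},\qquad
\B_\ft=\{\tau\ge\tau_0,\ x\tau=-\ft\}.
\]
Thus $\M_0$ is the exterior, with $\B_0\subset\hor$, while $0<\ft<2M^2$ is
exactly the range in which $\B_\ft$ is spacelike at late times. We call $\tau_0$
\emph{admissible} if the scattering problem is properly posed: $r>0$ on $\M_\ft$,
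the level sets $\Sigma_\tau\subset\M_\ft$ of $\tau$ are spacelike, and so is
$\B_\ft$ when $\ft>0$. All large $\tau_0$ are admissible, and for $\ft=0$ all
$\tau_0$ are.

Let $\Omega_i$ be the rotation vector fields, and put
\[
m=x+\frac{2M^2}{\tau}\sim|x|+\frac1\tau,\qquad
\rho=\frac{\tau}{\tau+r},\qquad
\V=\{\tau T,\ m\partial_x,\ \Omega_1,\Omega_2,\Omega_3\}.
\]
Let $\A$ be the space of smooth functions on $\M_\ft$ which are bounded, and stay
bounded under every product of elements of $\V$. Define
\[
\A^{\beta,p}=\rho^\beta\tau^{-p}\A,\qquad
\A^{\beta,\infty}=\bigcap_p\A^{\beta,p}.
\]
In the notation of \cite{AK}, $\A^{\beta,p}$ is $\bar\A_{\mathrm b}^{\beta,p,p,p}$.
A smooth function of $(\tau,\omega)$ belongs to $\A_{\mathrm b}^p(\scri)$, or
$\A_{\mathrm b}^p(\hor)$, if it is $O(\tau^{-p})$ as $\tau\to\infty$ together with
all its $\tau T$ and $\Omega_i$ derivatives. Finally, $r\phi|_\scri$ is the limit
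of $r\phi$ as $r\to\infty$ at fixed $(\tau,\omega)$.

\begin{theorem}[Matching conditions]\label{thm:main}
Let $q>3/2$, $\psi_\scri\in\A_{\mathrm b}^{q-1}(\scri)$ and $0\le\ft<2M^2$.
\begin{enumerate}
\item[i)] For $\tau_0$ large, $\Box_g\phi=\mathcal N[\phi]$ has a solution
$\phi\in\A^{1,q}$ on $\M_\ft$ with $r\phi|_\scri=\psi_\scri$. In particular
$\phi$ is smooth at $\hor$, and $\phi_\hor:=\phi|_\hor\in\A_{\mathrm b}^q(\hor)$.
\item[ii)] For every $q'>3/2$, a solution in $\A^{1,q'}$ is determined by its
data in \eqref{eq:scat} if $\ft=0$, and by its data in \eqref{eq:scatB}, with
$\B=\B_\ft$, if $\ft>0$.
\item[iii)] The matching data are not unique. For every integer $k\ge q$ and
$c\in\R$ there is a solution $\phi_c$ as in i), with $\tau_0$ depending on $k$ and
$c$, such that
\[
(\phi_c-\phi)|_\hor=c\,(1+\omega_1)^{k-1}\tau^{-k}+O(\tau^{-k-1/2}).
\]
\end{enumerate}
If $\mathcal N$ is replaced by $0$, then i)--iii) hold for every admissible $\tau_0$.
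\end{theorem}

\begin{remark}[Comparison of the statements]
The solution in \cite{AK} lies in $\A^{1,q-\epsilon}$, and ii) covers that class.
In the introduction of \cite{AK}, $\B$ is written with the advanced time $v$ in
place of $\tau$. At late times the resulting region lies in $\M_{\ft'}$ for any
$\ft'>\ft$, and the proof of ii) applies to it unchanged.
\end{remark}

\subsection{Ideas of the proof}\label{sec:ideas}

We keep the two-step plan of \cite{AK}: improve an ansatz by inverting model
operators, in the manner of \cite{Hintz}, and then solve backwards for a rapidly
decaying remainder. The function spaces, the model operators and the mechanism
behind iii) also come from \cite{AK}. For scattering from a radiation field on
Minkowski space, see \cite{LS}. The substitution which removes the null form is
Nirenberg's; see \cite{Kla}.

\paragraph{The approximate solution}
Both the far and the near-horizon model are the flat wave operator in suitable
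coordinates. For the latter this is the conformal flatness of
$\mathrm{AdS}_2\times\sphere$, which enters \cite{AK} through the Couch--Torrence
inversion \cite{CT}. Each model contains the zero frequency part of $\Box_g$
exactly, so no third model is needed between them. Kirchhoff's kernel has a sign,
so we can bound it using radial majorants, as John did \cite{John}.

We choose the near-horizon chart so that $\tau=\infty$ is the \emph{origin} of
Minkowski space and $\hor$ is the past light cone of the origin. The retarded
solution is then automatically smooth across $\hor$. Decay in $\tau$ means
vanishing at the origin, and we obtain it by subtracting a Taylor polynomial, a
classical device of potential theory (see e.g.\ \cite{Bers}). This makes explicit
an idea of \cite[Section 5.4]{AK}, where one commutes with a conformal vector
field, solves forwards and integrates back. In our chart that vector field is a
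time translation.

\paragraph{The correction}
Hardy's inequality bounds the $L^2$ norm by the degenerate $T$-energy, as in
\cite{Are}. The cubic term acts as a potential of size $\tau^{2-2q}$, which is
integrable. This controls all $T$ and $\Omega_i$ derivatives. The wave equation is
then a transport equation for the radial derivative, of the same form at $\hor$
and at $\scri$ (compare \cite{BF}). By extremality, solving it costs only powers
of $\tau$. This is the mild blueshift of \cite{AAG}, and a rapidly decaying
remainder absorbs it.

\paragraph{Overview:} Sections~\ref{sec:setup} and \ref{sec:map} fix the notation
and the model operators. Section~\ref{sec:ansatz} constructs the ansatz,
Section~\ref{sec:linear} contains the two linear estimates, and
Section~\ref{sec:scattering} completes the proof. The only results used without
proof are textbook ones, chiefly Kirchhoff's formula and local existence for
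semilinear wave equations.

\section{Geometric and analytic setup}\label{sec:setup}

This section reduces the problem to a cubic equation and records the rules for
computing in $\A$. Rescaling the coordinates, we take the mass to be $1$, so that
$\ft<2$. The only trace of $M$ is a factor $M^2$ in front of $\phi^3$.

\subsection{Spacetime and equation}\label{sec:spacetime}

In ingoing coordinates, $g=-x^2r^{-2}\dd v^2+2\dd v\dd r+r^2\slashed g$. Choose a
smooth function $a(r)$ with
\[
a=r^2-x^2\ \text{ for }r\le10,\qquad |a|<r^2\ \text{ for }10\le r\le20,\qquad
a=1-r^2\ \text{ for }r\ge20,
\]
and set $\tau=v+\int_1^r(a-r^2)x^{-2}\dd r$. For $r\le10$ this is the function
$t_*=v-x$ of \cite{AK}. For $r\ge20$ it is retarded time plus
$\mathrm{const}-1/x$. Hence $\tau-t_*$ is a symbol of order $0$ in $r$, and the
two functions define the same spaces. In the coordinates $(\tau,x,\omega)$,
\begin{equation}\label{eq:P}
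P:=r^2\Box_g=\partial_xx^2\partial_x+\slashed\Delta+(2a\partial_x+a')T-bT^2,
\qquad b=\frac{r^4-a^2}{x^2},
\end{equation}
where $\slashed\Delta=\sum\Omega_i^2$. The function $b$ is smooth, positive for
$r>\sqrt2-1$, and tends to $2$ at infinity. The slices $\Sigma_\tau$ are spacelike
where $b>0$, and on $\B_\ft$ we have
\[
r^2g^{-1}(\dd(x\tau),\dd(x\tau))=\ft\,(\ft-2+4\ft\tau^{-1}-b\ft\tau^{-2}).
\]
This proves the claims about admissibility in Section~\ref{sec:result}. It also
shows that an admissible $\tau_0$ stays admissible when $\ft$ is slightly
increased. From now on $\tau_0$ is admissible, so $r\gtrsim1$ and $b\sim1$.

The function $w=1-e^{-\phi}$ satisfies
$\Box_gw=e^{-\phi}(\Box_g\phi-g^{-1}(\dd\phi,\dd\phi))$. Fix
$F\in C_c^\infty(\R)$ with $F(w)=-M^2(1-w)\log^3(1-w)$ for $|w|\le1/2$. As long as
$|w|\le1/2$, the equation $\Box_g\phi=\mathcal N[\phi]$ is equivalent to
\begin{equation}\label{eq:w}
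\Err[w]:=Pw-r^2F(w)=0.
\end{equation}
In the linear case we take $w=\phi$ and $F=0$. In both cases $F(0)=0$ and
$F'(w)=w^2F_1(w)$ with $F_1\in C_c^\infty(\R)$, so that
\begin{equation}\label{eq:Fdiff}
F(w+h)-F(w)=h\int_0^1(w+sh)^2F_1(w+sh)\dd s.
\end{equation}

\subsection{Function spaces}

The space $\A$ is an algebra, closed under composition with smooth functions.
Since $m\tau\ge2-\ft>0$, direct differentiation shows that it contains
$1/(m\tau)$, $x/m$ and $m/r$. A \emph{weight} is a product $W$ of real powers of
$\tau$, $m$, $r$ and $\tau+r$. Every weight satisfies $\V W\subset W\A$. Hence
bounded weights lie in $\A$, and $W\A$ is preserved by $\Diff$, the algebra of
differential operators generated by $\A$ and $\V$.

We fix $\theta$ with
\begin{equation}\label{eq:theta}
\tfrac12<\theta<\min(1,q-1),
\end{equation}
and measure error terms in $\Y^p=(1-\rho)^{1/2}\A^{\theta,p}$. Because
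$1-\rho\gtrsim1/\tau$,
\begin{equation}\label{eq:incl}
\A^{\theta,p+1}\subset\Y^{p+1/2}\subset\A^{\theta,p+1/2}.
\end{equation}
Throughout, $\chi$ is a smooth function equal to $0$ on $(-\infty,1]$ and to $1$
on $[2,\infty)$. The cutoffs $\chi(x)$, $\chi(x\tau)$ and $\chi(x/\tau)$ belong
to $\A$.

\section{Mapping properties and flat charts}\label{sec:map}

Here we compare $P$ with its two models,
\[
\Pf=\partial_xx^2\partial_x+\slashed\Delta-2(x^2\partial_x+x)T,\qquad
\Pn=\partial_xx^2\partial_x+\slashed\Delta+2\partial_xT,
\]
and identify both with the flat wave operator.

\begin{lemma}[Mapping properties]\label{lem:map}
We have $\Pn\in\Diff$, $P\in\rho^{-1}\Diff$, and
\begin{equation}\label{eq:models}
P-\Pn\in r\tau^{-1}\Diff,\qquad P-\Pf\in\tau^{-1}\Diff\ \text{ on }\{x\ge1\}.
\end{equation}
Moreover, for $w,\phi\in\A^{1,q}$,
\begin{equation}\label{eq:nonlin}
\Err[w+\phi]-\Err[w]-P\phi\in\tau^{-1}\phi\,\A.
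\end{equation}
\end{lemma}
\begin{proof}
The operators $x\partial_x$ and $\partial_xT$ lie in $\Diff$, hence so does $\Pn$.
For \eqref{eq:models}, use \eqref{eq:P} with $a-1\in xr\A$, $a'\in r\A$, $b\in\A$,
and $a+x^2=-2x$ for $r\ge20$. The claim on $P$ follows, as $\rho^{-1}=1+r/\tau$.
Finally, \eqref{eq:nonlin} follows from \eqref{eq:Fdiff}, since
$r\A^{1,q}\subset\tau^{1-q}\A$ and $2q-2>1$.
\end{proof}

On Minkowski space we write $X=(t,y)$, $y=R\omega$ with $R=|y|$, and
\[
u=t-R,\qquad \Box_\eta=-\partial_t^2+\Delta_y,\qquad
S=t\partial_t+y\cdot\partial_y.
\]
The symbol $\Gamma_j$ denotes any operator $\partial_t^jS^k\Omega^I$, with $k$ and
the product of rotations $\Omega^I$ arbitrary.

\begin{lemma}[Flat charts]\label{lem:charts}
In the \emph{far chart} $u=\tau$, $R=x$, used on $\{x\ge1\}$, we have
$\Pf=R^2\Box_\eta$. In the \emph{near chart}
\begin{equation}\label{eq:nearchart}
u=-\frac2\tau,\qquad R=\frac{2}{m\tau^2}=\frac{2}{\tau(2+x\tau)},
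\qquad\text{so that}\quad t=-(1+x\tau)R,
\end{equation}
used on all of $\M_\ft$, we have $\Pn=R^3\Box_\eta R^{-1}$. In either chart, for
any weight $W$,
\begin{equation}\label{eq:test}
\phi\in W\A\iff|\Gamma_j\phi|\lesssim|u|^{-j}W\quad\text{for all $j$ and all }\Gamma_j.
\end{equation}
\end{lemma}
\begin{proof}
In the coordinates $(u,R,\omega)$ we have $\partial_t=\partial_u$,
$S=u\partial_u+R\partial_R$ and
\[
R^3\Box_\eta R^{-1}=R^2\partial_R(\partial_R-2\partial_u)+\slashed\Delta.
\]
This gives the formula for $\Pf$. In the far chart, $u\partial_t=\tau T$ and
$S=\tau T+x\partial_x$. In the near chart, $S=x\partial_x-\tau T$ and
$u\partial_t=S+m\partial_x$, whence
\[
R^2\partial_R=-2\tau^{-2}\partial_x,\qquad
\partial_R-2\partial_u=-\tfrac12\tau^2(2T+x^2\partial_x).
\]
This gives the formula for $\Pn$. In both charts, the families $\V$ and
$\{u\partial_t,S,\Omega_i\}$ are $\A$-linear combinations of one another. The
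fields $u\partial_t$ and $S$ commute with each other and with the $\Omega_i$, and
$u^j\partial_t^j$ is a monic polynomial of degree $j$ in $u\partial_t$. This
proves \eqref{eq:test}.
\end{proof}

\section{Ansatz}\label{sec:ansatz}

The goal of this section is to improve a first approximation to infinite order.

\begin{prop}\label{prop:ansatz}
Let $w_0\in\A^{1,q}$ satisfy $\Err[w_0]\in\Y^p$ for some $p\ge q$. Then there is
$\wapp\in w_0+\A^{1+\theta,p}$ with $\Err[\wapp]\in\A^{\theta,\infty}$.
\end{prop}

The proof is in Section~\ref{sec:iteration}. Our tools are the advanced ($+$) and
retarded ($-$) Kirchhoff integrals
\[
G_\pm H(t,y)=-\frac1{4\pi}\int_{\R^3}H(t\pm|z|,y+z)\frac{\dd z}{|z|}.
\]
Primes refer to the point of integration $X'=(t\pm|z|,y+z)$. In both applications,
all Cartesian derivatives of all $\Gamma_jH$ are $O((1+|z|)^{-2-\theta})$ at $X'$,
locally uniformly in $X$. We may therefore differentiate under the integral.
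Then $\Box_\eta G_\pm H=H$, the operators $G_\pm$ commute with translations and
rotations, and $SG_\pm=G_\pm(S+2)$. So $\Gamma_jG_\pm H$ is a linear combination
of terms $G_\pm\Gamma_jH$ with the same $j$. Finally, if $|H(X')|\le K(|z|,R')$,
then using $\lambda=|z|$ and $R'$ as variables of integration gives
\begin{equation}\label{eq:john}
|G_\pm H(X)|\le\frac1{2R}\int_0^\infty\int_{|R-R'|}^{R+R'}K(\lambda,R')\dd\lambda\;R'\dd R'.
\end{equation}

\subsection{Solvability in the far region}

\begin{lemma}\label{lem:far}
Let $p\ge q$, and let $f\in\Y^p$ be supported in $\{x\ge1\}$. Then $\Pf\phi=f$ has
a solution of class $\A^{1+\theta,p}$ on $\{x\ge1\}$.
\end{lemma}
\begin{proof}
In the far chart, extend $H=R^{-2}f$ by zero to $\{u\ge\tau_0\}$ and set
$\phi=G_+H$. By \eqref{eq:test},
\[
|\Gamma_jH|\lesssim u^{\theta-p-j}\,t^{-\theta-1/2}R^{-3/2}.
\]
In \eqref{eq:john} we have $u'=t+\lambda-R'\in[u,u+2R]$ and $t'\ge\max(t,R')$.
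Since $p-\theta>1$,
\[
|\Gamma_j\phi|\lesssim\frac1R\int_u^{u+2R}(u')^{\theta-p-j}\dd u'
\int_0^\infty\frac{\dd R'}{(R')^{1/2}(t+R')^{\theta+1/2}}
\lesssim\frac{u^{1+\theta-p-j}}{t}\cdot t^{-\theta}.
\]
As $u/t\sim\rho$, the claim follows from \eqref{eq:test}.
\end{proof}

\subsection{Solvability across the horizon}

\begin{lemma}\label{lem:near}
Let $p\ge q$, and let $f\in m^{1/2}\tau^{-p}\A$ be supported in
$\{x\le2,\ \tau\ge\tau_0+2\}$. Then $\Pn\phi=f$ has a solution
$\phi\in r^{-1}\tau^{-p}\A$ on $\M_\ft$.
\end{lemma}
\begin{proof}
\emph{Step 1, the flat problem:}
The near chart maps $\M_\ft$ onto the part $\{R>0,\ |u|\le2/\tau_0\}$ of the cone
\[
\Cone=\{t\le(\ft-1)R\}\setminus\{0\},
\]
on which $|X|\sim|u|$. Since $-1\le\ft-1<1$, the set $\Cone$ contains the past
light cone of each of its points. If two closed cones meet only at $0$, then
$|X_1-X_2|\gtrsim|X_1|+|X_2|$ for $X_1$ in one and $X_2$ in the other. Applied to
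$\overline\Cone$ and $\{t=R\}$, this gives
\begin{equation}\label{eq:sep}
|X'|\sim|X|+|z|\qquad\text{for }X\in\Cone,\quad X'=X+(-|z|,z).
\end{equation}

Extend $H=R^{-3}f$ by zero to a smooth function on $\Cone$ with bounded support.
On $\M_\ft$ we have $mR=u^2/2$ and $r\sim1+m$, so $rR\sim R+u^2$. In particular
$R\sim R+u^2$ on the support of $H$, and therefore
\begin{equation}\label{eq:H}
|\Gamma_jH|\lesssim|u|^{p+1-j}(R+u^2)^{-7/2}.
\end{equation}
By Lemma~\ref{lem:charts}, we can take $\phi=R\Phi$ once we have solved
$\Box_\eta\Phi=H$ with
\begin{equation}\label{eq:goal}
|\Gamma_j\Phi|\lesssim\frac{|u|^{p-j}}{R+u^2}\qquad\text{for }|u|\le2/\tau_0.
\end{equation}
We treat $H_1=\chi(x\tau)H$ and $H_2=H-H_1$ separately. Both satisfy \eqref{eq:H}.

\emph{Step 2, away from the horizon:}
By \eqref{eq:nearchart}, $H_1$ is supported in the cone $\{t\le-2R\}$, which meets
$\{t=-R\}$ only at $0$. If $X'$ lies in this cone, then $X=X'-(-|z|,z)$ satisfies
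$|X|\gtrsim|X'|$. Together with \eqref{eq:sep}, this shows that only points with
$|u'|\sim|u|$ contribute to $G_-\Gamma_jH_1$. Thus \eqref{eq:john} gives
\[
|\Gamma_jG_-H_1|\lesssim|u|^{p+1-j}\int_0^\infty
\min\Big(1,\frac{R'}R\Big)\frac{R'\dd R'}{(R'+u^2)^{7/2}}
\lesssim|u|^{p-j}\min\Big(\frac1{u^2},\frac1R\Big),
\]
which is \eqref{eq:goal}.

\emph{Step 3, near the horizon:}
On the support of $H_2$ we have $R\sim|X|$, so \eqref{eq:H} controls all Cartesian
derivatives: $|\partial^IH_2|\lesssim|X|^{p-5/2-|I|}$. Fix a non-integer
$\gamma\in(p-1,p-\frac12)$. As the support is bounded,
$|\partial^IH_2|\lesssim|X|^{\gamma-2-|I|}$. For $|I|>\gamma$, \eqref{eq:sep} yields
\[
|\partial^IG_-H_2(X)|\lesssim\int_{\R^3}(|X|+|z|)^{\gamma-2-|I|}\frac{\dd z}{|z|}
\lesssim|X|^{\gamma-|I|}.
\]
For $|I|<\gamma$, the integrand of $G_-\partial^IH_2$ is supported in
$|z|\lesssim1$ and is $O(|z|^{-1}+|z|^{\gamma-3-|I|})$, uniformly in $X$. By
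dominated convergence, $\partial^IG_-H_2(X)$ has a limit $c_I$ as $X\to0$ in
$\Cone$. Put
\[
\Pi=\sum_{|I|<\gamma}\frac{c_I}{I!}X^I,\qquad \Phi_2=G_-H_2-\Pi.
\]
Integration along rays from the origin, with downward induction on $|I|$, gives
$|\partial^I\Phi_2|\lesssim|X|^{\gamma-|I|}$ for every $I$. The polynomial
$\Box_\eta\Pi=H_2-\Box_\eta\Phi_2$ has degree less than $\gamma-2$ and is
$O(|X|^{\gamma-2})$ on $\Cone$, so it vanishes. Hence $\Box_\eta\Phi_2=H_2$. For
bounded $u$ we have $|\Gamma_j\Phi_2|\lesssim|u|^{\gamma-j}\lesssim|u|^{p-1-j}$
and $R+u^2\lesssim|u|$. Thus $\Phi=G_-H_1+\Phi_2$ satisfies \eqref{eq:goal}.
\end{proof}

\subsection{Iteration scheme}\label{sec:iteration}

\begin{lemma}[Parametrix]\label{lem:parametrix}
For $p\ge q$ and $f\in\Y^p$, there is $\phi\in\A^{1+\theta,p}$ with
$P\phi-f\in\A^{\theta,p+1}$.
\end{lemma}
\begin{proof}
Let $\phi_1$ be given by Lemma~\ref{lem:far} for the source $\chi(x)f$. Then
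\[
f_1:=f-\Pf(\chi(x)\phi_1)=(1-\chi(x)^2)f-[\Pf,\chi(x)]\phi_1
\]
is supported in $\{x\le2\}$. The first term on the right lies in
$\tau^{-p-1/2}\A$. The second lies in $\tau^{-p}\A$ and is supported where
$m\sim1$. Hence $f_1\in m^{1/2}\tau^{-p}\A$. Let $\phi_2$ be given by
Lemma~\ref{lem:near} for the source $f_2=\chi(\tau-\tau_0-1)f_1$, and set
\[
\phi=\chi(x)\phi_1+\zeta\phi_2,\qquad \zeta=1-\chi(x/\tau).
\]
On the support of $\zeta$ we have $\rho\sim1$, so $\phi\in\A^{1+\theta,p}$. Since
$\zeta f_2=f_2$,
\[
P\phi-f=(P-\Pf)(\chi(x)\phi_1)+(P-\Pn)(\zeta\phi_2)+[\Pn,\zeta]\phi_2+(f_2-f_1).
\]
The first two terms lie in $\A^{\theta,p+1}$ by \eqref{eq:models}. So does the
third, which lies in $r^{-1}\tau^{-p}\A$ and is supported where $r\sim\tau$. The
last has compact support.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ansatz}]
Let $p_j=p+j/2$. Given $w_j\in\A^{1,q}$ with $\Err[w_j]\in\Y^{p_j}$, apply
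Lemma~\ref{lem:parametrix} to $-\Err[w_j]$ to get $\phi_j\in\A^{1+\theta,p_j}$, and
set $w_{j+1}=w_j+\phi_j$. By \eqref{eq:nonlin} and \eqref{eq:incl},
$\Err[w_{j+1}]\in\A^{\theta,p_j+1}\subset\Y^{p_{j+1}}$.

We sum the $\phi_j$ by Borel's method. As $n\to\infty$, $\chi(\tau/n)\phi_j\to0$
in $\A^{1+\theta,p_j-1/2}$. Choose $n_j\ge1$ for which the first $j$ seminorms of
this function are at most $2^{-j}$. Then
$\wapp=w_0+\sum_j\chi(\tau/n_j)\phi_j$ satisfies
$\wapp-w_j\in\A^{1+\theta,p_j}$ for every $j$. By \eqref{eq:nonlin} and
$P\in\rho^{-1}\Diff$, it follows that $\Err[\wapp]\in\A^{\theta,p_j}$ for every $j$.
\end{proof}

\section{Linear estimates}\label{sec:linear}

This section contains the two estimates used to solve backwards. Let $\sigma=1/r$,
which ranges over a bounded interval, and let $\norm\cdot$ be the norm of
$L^2(\Sigma_\tau,\dd\sigma\dd\omega)$. Thus $\norm{rh}^2=\int h^2\dd x\dd\omega$.
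Put
\[
\mu=\sigma^2(1-\sigma)^2,\qquad \alpha=-a/r^2.
\]
The functions $\alpha$ and $b$ are smooth in $\sigma$ up to $\sigma=0$, and
$\alpha^2+b\mu=1$. From now on primes denote $\sigma$-derivatives. For $\psi=rh$,
formula \eqref{eq:P} becomes
\begin{equation}\label{eq:transport}
(2\alpha T+\mu\partial_\sigma+\mu')\,\partial_\sigma\psi=rPh+Q\psi,\qquad
Q=bT^2-\alpha'T-\slashed\Delta+2\sigma(1-\sigma).
\end{equation}
The $T$-energy norm is
\[
E[h](\tau)=\Big(\int_{\Sigma_\tau}b(Th)^2+x^2(\partial_xh)^2+|\slashed\nabla h|^2
\dd x\dd\omega\Big)^{1/2}.
\]

\begin{lemma}[Energy]\label{lem:energy}
Let $h$ be of class $\A^{1,0}$ on $\M_\ft\cap\{\tau_1\le\tau\le\tau_2\}$. Suppose
that $rh|_\scri=0$, $h|_{\B_\ft}=0$ and $Th|_{\B_\ft}=0$. Then, with $\psi=rh$,
\[
\norm\psi+\norm{\mu\partial_\sigma\psi}\lesssim E[h],\qquad
E[h](\tau_1)\le E[h](\tau_2)+C\int_{\tau_1}^{\tau_2}\norm{rPh}\dd\tau.
\]
\end{lemma}
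\begin{proof}
Since $xh^2$ vanishes at both ends of $\Sigma_\tau$, we have
$\int h^2\dd x=-2\int xh\,\partial_xh\dd x$, and so $\norm\psi\le2E[h]$. The
identity $\mu\partial_\sigma\psi=-x^2r^{-2}(h+r\partial_xh)$ gives the rest of the
first estimate. For the second, integrate
\[
2Th\,Ph=-T\big(b(Th)^2+x^2(\partial_xh)^2+|\slashed\nabla h|^2\big)
+2\partial_x\big(x^2\partial_xh\,Th+a(Th)^2\big)
+2\slashed\nabla\cdot(Th\,\slashed\nabla h).
\]
If $\ft=0$, the flux through $\B_\ft$ vanishes because $Th=0$ there. If $\ft>0$,
then $T$ is transversal to $\B_\ft$, so $\dd h=0$ there. As $r\to\infty$, the flux
density is $O(r^{-1}+(T\psi)^2)$. It is bounded, and it tends to zero because
$\psi\to0$ and $T^2\psi$ is bounded. Hence
$|\frac{\dd}{\dd\tau}E[h]^2|\lesssim E[h]\norm{rPh}$.
\end{proof}

We write $\rapid$ for a quantity bounded by $C_N\tau^{-N}$ for every $N$.

\begin{lemma}[Transport]\label{lem:transport}
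Let $\Psi$ be smooth on $\M_\ft\cap\{\tau>\tau_1\}$, and vanish near $\B_\ft$ and
for large $\tau+r$. Suppose that
\[
(2\alpha T+\mu\partial_\sigma+c)\Psi=f,\qquad |c|\lesssim\sqrt\mu,\qquad
\norm f+\norm{\mu\Psi}=\rapid.
\]
Then $\norm\Psi=\rapid$, with constants independent of $\tau_1$ and of the support
of $\Psi$.
\end{lemma}
\begin{proof}
Multiplying by $\alpha\Psi$ and integrating over $\Sigma_\tau$ gives
\[
\frac{\dd}{\dd\tau}\norm{\alpha\Psi}^2
=\int\alpha f\Psi+\big(\tfrac12(\alpha\mu)'-\alpha c\big)\Psi^2\dd\sigma\dd\omega.
\]
The zeros of $\mu$ are double, which at $\sigma=1$ expresses extremality. So the
coefficient of $\Psi^2$ is $O(\sqrt\mu)$. Now
$\sqrt\mu\le\tau^{-1}+\tau^3\mu^2$ and $1\lesssim\alpha^2+\mu^2$. Therefore
\[
\Big|\frac{\dd}{\dd\tau}\norm{\alpha\Psi}^2\Big|
\le\frac C\tau\norm{\alpha\Psi}^2+\rapid.
\]
Integrating the derivative of $\tau^C\norm{\alpha\Psi}^2$ from $\tau$ to infinity
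shows that $\norm{\alpha\Psi}=\rapid$. Finally,
$\norm\Psi\lesssim\norm{\alpha\Psi}+\norm{\mu\Psi}$.
\end{proof}

\section{Scattering for the semilinear equation}\label{sec:scattering}

It remains to turn the ansatz into a solution and to deduce
Theorem~\ref{thm:main}. Fix $\ft'\in(\ft,2)$ so close to $\ft$ that $\tau_0$ is
admissible for every parameter in $[\ft,\ft']$.

\begin{prop}\label{prop:correct}
Let $w\in\A^{1,q}$ satisfy $\Err[w]\in\A^{\theta,\infty}$ on $\M_{\ft'}$. After
increasing $\tau_0$, there is $h\in\A^{3/2,\infty}$ with $\Err[w+h]=0$ on $\M_\ft$.
If $F=0$, then $\tau_0$ need not be increased.
\end{prop}

\subsection{Exact solution}

\begin{proof}[Proof of Proposition~\ref{prop:correct}]
\emph{Step 1, truncation:}
Let $\kappa$ be a smooth function of $x\tau$ which equals $1$ on $\M_\ft$ and
vanishes near $\B_{\ft'}$. The functions
\[
e_n=-\kappa\,\big(1-\chi((\tau+r)/n)\big)\Err[w]
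\]
have compact support and are bounded in $\A^{\theta,\infty}$. On $\M_{\ft'}$ we
solve backwards
\begin{equation}\label{eq:trunc}
Ph=e_n+r^2\big(F(w+h)-F(w)\big),\qquad h=0\ \text{ for }\tau\ge2n.
\end{equation}
Along past directed causal curves, $\tau$ and $v$ do not increase, and $x\tau$
does not decrease while it lies in $[-\ft',-\ft)$. So the causal past of the
support of $e_n$ lies in a compact subset of $\M_{\ft'}\setminus\B_{\ft'}$, and
the boundary plays no role. By the local theory for nonlinear wave equations
\cite[Section 6.4]{Hor}, \eqref{eq:trunc} has a smooth solution for
$\tau>\tau_1$, for some $\tau_1<2n$. It is supported in that compact set, and it
can be continued as long as its derivatives of order at most two stay bounded. We
shall bound all derivatives of $h$, with constants independent of $n$ and $\tau_1$.

Let $\psi=rh$ and $D=\sigma\partial_\sigma=-r\partial_x$. Let $Z^I$ denote a
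product of $|I|$ of the fields $T,\Omega_i$, all of which commute with $P$. By
\eqref{eq:Fdiff},
\[
rPh=re_n+\mathcal G,\qquad
\mathcal G=\psi\int_0^1(rw+s\psi)^2F_1\big(\sigma(rw+s\psi)\big)\dd s.
\]
Since $D\in\tau\Diff$ and $\theta>1/2$,
\begin{equation}\label{eq:given}
|D^jZ^I(rw)|\lesssim\tau^{1-q+j},\qquad \norm{D^jZ^I(re_n)}=\rapid.
\end{equation}
For any $\varphi$ vanishing near $\sigma=0$, Cauchy--Schwarz in $\sigma$ and the
Sobolev inequality on $\sphere$ give
\begin{equation}\label{eq:sobolev}
|\varphi|\lesssim\sigma^{1/2}\sum_{|J|\le2}\norm{\Omega^J\partial_\sigma\varphi}.
\end{equation}

\emph{Step 2, Killing derivatives:}
Let $k\ge5$, and suppose that on some interval $(\tau_2,\infty)$
\begin{equation}\label{eq:boot}
|Z^I\psi|\le C_k\tau^{1-q}\qquad\text{for }|I|\le k.
\end{equation}
Let $|I|\le2k$. Each term of $Z^I\mathcal G$ is a bounded function times a product
of at least three factors $Z^J\psi$ or $Z^J(rw)$, at least one of the first kind.
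Apart from a factor $Z^J\psi$ of highest order, all of them are $O(\tau^{1-q})$.
Hence
\begin{equation}\label{eq:tame}
|Z^I\mathcal G|\lesssim\tau^{2-2q}\sum_{|J|\le2k}|Z^J\psi|.
\end{equation}
By Lemma~\ref{lem:energy}, the sum $E_k=\sum_{|I|\le2k}E[Z^Ih]$ satisfies
\[
E_k(\tau)\le C\int_\tau^\infty s^{2-2q}E_k(s)\dd s+\rapid.
\]
As $2q-2>1$, Gr\"onwall's inequality gives $E_k=\rapid$. Now apply $Z^I$ to
\eqref{eq:transport}, with $|I|\le2k-2$. By \eqref{eq:given}, \eqref{eq:tame} and
Lemma~\ref{lem:energy}, the function $\Psi=Z^I\partial_\sigma\psi$ satisfies the
hypotheses of Lemma~\ref{lem:transport}. With \eqref{eq:sobolev} we obtain, on the
same interval,
\begin{equation}\label{eq:improved}
\norm{Z^I\partial_\sigma\psi}=\rapid\ \text{ for }|I|\le2k-2,\qquad
|Z^I\psi|=\rapid\ \text{ for }|I|\le2k-4.
\end{equation}

Take first $k=5$ and $C_5=1$. The constants in \eqref{eq:improved} do not grow when
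$\tau_0$ is increased. So for large $\tau_0$, \eqref{eq:improved} improves $C_5$ to
$1/2$, and by continuity \eqref{eq:boot} holds on the whole interval of existence.
This fixes $\tau_0$. Since $2k-4\ge k+1$, induction gives \eqref{eq:boot} and
\eqref{eq:improved} for every $k$. If $F=0$, then $\mathcal G=0$, and we need
neither \eqref{eq:boot} nor a large $\tau_0$.

\emph{Step 3, radial derivatives:}
Write $\mu\partial_\sigma=\nu D$ with $\nu=\sigma(1-\sigma)^2$, and note that
$|D\nu|\lesssim\sqrt\mu$. By \eqref{eq:transport}, the function
$\Psi_j=D^jZ^I\partial_\sigma\psi$ satisfies
\begin{equation}\label{eq:commuted}
(2\alpha T+\mu\partial_\sigma+\mu'+jD\nu)\Psi_j=f_j,
\end{equation}
where $f_j$ is $D^jZ^I(re_n+\mathcal G+Q\psi)$ plus bounded multiples of $\Psi_i$
and $T\Psi_i$ with $i<j$. We claim that $\norm{f_j}+\norm{\Psi_j}=\rapid$ for all
$j$ and $I$. The case $j=0$ is Step~2.

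Let $j\ge1$, and assume the claim for all $i<j$. Since
$\partial_\sigma D^i=(D+1)^i\partial_\sigma$, \eqref{eq:sobolev} gives
\begin{equation}\label{eq:pointwise}
|D^iZ^I\psi|\le\sigma^{1/2}\rapid
\end{equation}
for $i<j$. Also $\norm{D^jZ^I\psi}=\rapid$, because
$D^j=\sigma(D+1)^{j-1}\partial_\sigma$. In each term of $D^jZ^I\mathcal G$, at most
one factor carries $j$ derivatives $D$. So these bounds and \eqref{eq:given} give
$\norm{f_j}=\rapid$. Moreover $\mu\Psi_j=\sigma\mu\partial_\sigma\Psi_{j-1}$ has
norm $\rapid$, by \eqref{eq:commuted} for $j-1$. Lemma~\ref{lem:transport} now
gives $\norm{\Psi_j}=\rapid$, which proves the claim.

\emph{Step 4, limit:}
We now have \eqref{eq:pointwise} for all $i$ and $I$. Hence the solutions of
\eqref{eq:trunc} exist down to $\tau_0$. Since $m\partial_x=-(m/r)D$ and
$\sigma\lesssim\rho$, they are bounded in $\A^{3/2,\infty}$ uniformly in $n$. By
Arzel\`a--Ascoli, a subsequence converges in $C^\infty_{\mathrm{loc}}$ to some
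$h\in\A^{3/2,\infty}$. On $\M_\ft$ we have $e_n\to-\Err[w]$, so $\Err[w+h]=0$ there.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Existence:}
On $\M_{\ft'}$ let
\[
w_0=\chi(x)\chi(x/\tau)\,x^{-1}\psi_\scri(\tau,\omega)\in\A^{1,q}.
\]
We have $\Pf(x^{-1}\psi_\scri)=x^{-1}\slashed\Delta\psi_\scri$, and $\rho\sim1$
wherever the cutoffs vary. By Lemma~\ref{lem:map}, $Pw_0\in\A^{1,q}$. This function
is supported where $1-\rho\sim1$, so it lies in $\Y^q$. Also
$r^2F(w_0)\in\A^{1,q+1}$ by \eqref{eq:nonlin}. Thus $\Err[w_0]\in\Y^q$.

Propositions~\ref{prop:ansatz} and \ref{prop:correct} give a solution $w=\wapp+h$
of \eqref{eq:w} on $\M_\ft$, with $w-w_0\in\A^{3/2,q}$. In particular
$w\in\A^{1,q}$ and $rw|_\scri=\psi_\scri$. This proves i) in the linear case, for
every admissible $\tau_0$. In the semilinear case, increase $\tau_0$ until
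$|w|\le1/2$. Then $\phi=-\log(1-w)\in w+w^2\A$ has the required properties.

\emph{Uniqueness:}
Let $\phi,\tilde\phi\in\A^{1,q'}$ be solutions with the same data. Put
$h=e^{-\tilde\phi}-e^{-\phi}$, or $h=\phi-\tilde\phi$ in the linear case. Then $h$
satisfies the hypotheses of Lemma~\ref{lem:energy}; for $\ft=0$, note that $T$ is
tangent to $\hor$. In the linear case $Ph=0$, and otherwise
\[
|Ph|=M^2r^2\,\big|e^{-\phi}\phi^3-e^{-\tilde\phi}\tilde\phi^3\big|
\lesssim\tau^{2-2q'}|h|.
\]
Since $2q'-2>1$, Lemma~\ref{lem:energy} and Gr\"onwall's inequality give
$E[h](\tau_1)\lesssim E[h](\tau_2)\lesssim\tau_2^{1-q'}$ for all $\tau_2>\tau_1$.
Letting $\tau_2\to\infty$ shows that $h=0$.

\emph{Non-uniqueness of the matching data:}
The polynomial $(y_1-t)^{k-1}$ solves the flat wave equation. By
Lemma~\ref{lem:charts}, the function defined in the near chart by
\[
\varphi=cR\,(y_1-t)^{k-1}\in(m\tau)^{-1}\tau^{-k}\A
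\]
satisfies $\Pn\varphi=0$. Let $\varphi_*=(1-\chi(x))\varphi\in\A^{1,k}$. Then
\[
P\varphi_*=(P-\Pn)\varphi_*-[\Pn,\chi(x)]\varphi\in\A^{1,k+1},
\]
by \eqref{eq:models} and because $m\sim1$ on the support of the commutator. With
$\wapp$ as above, \eqref{eq:nonlin} and \eqref{eq:incl} give
$\Err[\wapp+\varphi_*]\in\Y^{k+1/2}$. Applying Propositions~\ref{prop:ansatz} and
\ref{prop:correct} with the starting point $\wapp+\varphi_*$, we obtain a solution
\[
w_c\in w+\varphi_*+\A^{3/2,\,k+1/2}
\]
of \eqref{eq:w}. It has the same radiation field as $w$. On $\hor$ we have
$R=-t=1/\tau$, so $\varphi_*=c(1+\omega_1)^{k-1}\tau^{-k}$ there. Define $\phi_c$
from $w_c$ as before. Then $\phi_c-\phi=(w_c-w)(1+O(\tau^{-q}))$, which proves iii).
\end{proof}

\end{document}
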